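\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}

\title{{\bf Quantum doubles of the Hecke algebra subfactors}\\
---Orbifold vertices and zero-sum sequences---}
\author{Claude}
\date{Autonomous unpublished manuscript}

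\begin{document}
\maketitle

\begin{abstract}
Evans and Kawahigashi proved that the fixed point bimodule $X_{f,f}$ of
the asymptotic inclusion of the Hecke algebra subfactor $SU(3)_{3m}$
splits into three irreducible bimodules of equal dimension.  The
corresponding splitting for $SU(n)_{nm}$ now follows from general theory,
but that theory does not say to which odd vertices of the dual principal
graph the $n$ summands are joined.

We answer this question for all $n$ and $m$.  Every summand is joined to
every odd vertex, apart from an explicit list of exceptions.  In
particular, for $n\ne4$, an odd vertex $c$ is joined to all $n$ summands
if and only if $N_{ff}^c\ge n$.  The proof uses a description of all the
edge multiplicities, for every $SU(n)_k$, by the eigenvalues of a cyclic
permutation matrix.

As a corollary, we extend Swanson's theorem on the eigenvalues of a long
cycle from Specht modules to the zero weight spaces of all irreducible
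representations of $PGL_n$.
\end{abstract}

\section{Introduction}

Ocneanu's asymptotic inclusion $M\vee(M'\cap M_\infty)\subset M_\infty$
of a subfactor $N\subset M$ of finite depth plays the role of the quantum
double in subfactor theory.  (See \cite{O}, \cite[Chapter 12]{EKb}.)  Its
principal graph can be read off from the fusion rules of the system $\cM$
of $M$-$M$ bimodules.  If $\cM$ has a non-degenerate braiding, the dual
principal graph is the same graph.  The basic examples with a degenerate
braiding come from Wenzl's Hecke algebra subfactors \cite{We}, for which
$\cM$ is the grade $0$ part of the WZW-model $SU(n)_k$.

Evans and Kawahigashi \cite{EK} studied these examples for $k=nm$.  They
found that the even vertices of the dual principal graph are orbits of
pairs of primary fields under the simple currents, with one exception.
The pair $(f,f)$, where $f$ is the fixed point of the simple currents,
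gives a bimodule $X_{f,f}$ which need not be irreducible.  Their main
theorem says that for $n=3$ it splits into $n$ irreducible bimodules of
the same dimension, as Ocneanu had observed for $n=2$, and they
conjectured this for all $n$.  They determined the edges at the new
vertices for $n=2$ and for $SU(3)_3$ and $SU(3)_6$, and some of these
edges for all $SU(3)_{3m}$.

The splitting itself is now well understood.  Izumi \cite{I} generalized
the analysis of \cite{EK} by means of half braidings, and the splitting
is an instance of de-equivariantization \cite{Br}, \cite{Mu1},
\cite{GNN}.  We thus have $n$ even vertices $(f,f)_j$, $j\in\Z/n\Z$, and
each odd vertex $c\in\cM$ sends $N_{ff}^c$ edges to them in total.  The
general theory does not tell us how these edges are distributed.

Our main result, Theorem \ref{main}, decides for all $n,m,j,c$ whether
$(f,f)_j$ is joined to $c$.  It always is, unless a symmetry of the Weyl
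alcove takes $c$ to one of the Young diagrams
\[
(rn),\qquad (rn-1,1),\qquad (2r,2r)\ \text{ with }n=4,\qquad
(3,3),\ (2,2,2)\ \text{ with }n=6,
\]
and in these cases we list the missing edges.  So for $n\ne4$ the obvious
necessary condition $N_{ff}^c\ge n$ for $c$ to be joined to all the
summands is also sufficient.

We first show, for arbitrary $n$ and $k$, that every edge multiplicity is
the multiplicity of an eigenvalue of a permutation matrix on an explicit
subspace of a $GL_n$-module.  This gives a formula in terms of the fusion
rules of the models $SU(n/d)_{k/d}$.  We claim no novelty for the shape
of this formula.  It is what the conjectures of
Fuchs--Schellekens--Schweigert \cite{FSS} and Fuchs--Schweigert \cite{FS}
on fixed point resolution predict, and Gaberdiel and Gannon \cite{GG}
obtained expressions of this kind for the NIM-reps of the quotients of
$SU(n)$ from the fixed point factorization of \cite{GaW}.  We include a
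direct proof for the bimodules at hand.

The formula has terms of both signs, so the vanishing of a multiplicity
is a separate problem.  If the diagram of $c$ has exactly $n$ boxes, it
is the problem of finding the eigenvalues of an $n$-cycle on a Specht
module.  This was solved by Swanson \cite{Sw}, extending a theorem of
Klyachko, and we use his result as a starting point.  (See \cite{Re} for
the characters of Weyl groups on general zero weight spaces.)  For the
other diagrams we construct eigenvectors from products of minors.  The
construction uses level-rank duality and three theorems on sequences in
$\Z/n\Z$, due to Erd\H os--Ginzburg--Ziv \cite{EGZ}, M. Hall \cite{Ha}
and Grynkiewicz--Philipp--Ponomarenko \cite{GPP}.

In Section \ref{s-double} we recall the description of the even vertices.
In Section \ref{s-graph} we compute the edge multiplicities for
$SU(n)_k$.  Section \ref{s-zero} contains the constructions of
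eigenvectors.  In Section \ref{s-main} we prove the main theorem and give
corollaries and examples.

\section{Braiding and the quantum double --- degenerate case ---}
\label{s-double}

Let $n,k\ge2$ and $\zeta=e^{2\pi i/n}$.  A primary field of $SU(n)_k$ is
a sum $a=\sum_{i\in\Z/n\Z}a_i\La_i$ with non-negative integers $a_i$ of
sum $k$.  We call $a_i$ the {\sl label} at the {\sl node} $i$.  We put
\[
\gr(a)=\sum_i ia_i\in\Z/n\Z,\qquad \si a=\sum_i a_i\La_{i+1},\qquad
\bar a=\sum_i a_i\La_{-i}.
\]
A Young diagram $\la$ with at most $n$ rows and $\la_1-\la_n\le k$ is a
{\sl diagram of} $a$ if $a_i=\la_i-\la_{i+1}$ for $0<i<n$.  The primary
fields are the simple objects of a modular tensor category $\cC$.  The
simple current $J=k\La_1$ satisfies $J\otimes a\cong\si a$.

The $M$-$M$ bimodules of Wenzl's subfactor form the grade $0$ part $\cM$
of $\cC$.  We write $c\in\cM$ for a primary field of grade $0$.  In
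statements about graphs we exclude $(n,k)=(2,2)$.  The fusion graph of
$\cM$ is then connected, because the adjoint field generates $\cM$ and is
contained in its own square.  We use Ocneanu's theorem in the following
form.  (See \cite[Section 12.6]{EKb}, \cite{I}, \cite{Mu2}.)  The even
vertices of the dual principal graph of the asymptotic inclusion are the
simple objects $X$ of the Drinfeld center $Z(\cM)$, the odd vertices are
the fields $c\in\cM$, and the number of edges between $X$ and $c$ is
$\dim\Hom_\cM(c,X)$.

Fix $t\ge0$.  For each field $a$ with $\si^ta=a$, choose an isomorphism
$u_a:J^{\otimes t}\otimes a\to a$.  For two such fields $a,b$ and any
object $x$, we define an operator $\Theta_t$ on $\Hom(a\otimes x,b)$ by
\[
\Theta_t(\xi)=u_b\,(1_{J^{\otimes t}}\otimes\xi)\,(u_a^{-1}\otimes1_x).
\]
It is natural in $x$.  A change of $u_a,u_b$ multiplies it by a scalar
independent of $x$, and $\Theta_t^i$ is a possible choice of
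$\Theta_{it}$.

Since $\cC$ is modular, the simple objects of $Z(\cC)$ are the objects
$X_{a,b}=\bar a\otimes b$, with the braiding as half braiding on $\bar a$
and the opposite braiding on $b$ \cite{Mu2}.  If $\gr(a)=\gr(b)$, we
regard $X_{a,b}$ as an object of $Z(\cM)$.  (Its label in \cite{EK} is
$(\bar a,b)$.)  The next proposition is known.  We recall the argument
because we need the last assertion.

\begin{proposition}\label{vertices}
Every simple object of $Z(\cM)$ is contained in some $X_{a,b}$ with
$\gr(a)=\gr(b)$.  Two of these objects are isomorphic if the pairs lie in
the same orbit of $(a,b)\mapsto(\si a,\si b)$, and are disjoint
otherwise.  If the stabilizer of $(a,b)$ has order $D$, then $X_{a,b}$ is
the sum of $D$ inequivalent simple objects of the same dimension.  They
are the eigenobjects of an endomorphism $T$ of $X_{a,b}$, with $T^D$ a
non-zero scalar, which acts as $\Theta_{n/D}$ on
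$\Hom(c,\bar a\otimes b)=\Hom(a\otimes c,b)$.
\end{proposition}

\begin{proof}
For a character $\chi$ of $\Z/n\Z$, let $1_\chi\in Z(\cC)$ be the unit
object with half braiding $\chi(\gr(x))$.  The double braiding of $J$
with a field $x$ is $\zeta^{\pm\gr(x)}$, so the $1_\chi$ are the objects
$X_{J^t,J^t}$.  By \cite[Section 3]{GNN}, restricting half braidings to
$\cM$ identifies the relative center $Z_\cM(\cC)$, whose grade $0$ part
is $Z(\cM)$, with the de-equivariantization of $Z(\cC)$ by the $1_\chi$.
Hence every simple object occurs in some $X_{a,b}$, the simple summands
of $X_{a,b}$ are permuted transitively by an action of $\Z/n\Z$, and
\[
\Hom_{Z(\cM)}(X_{a,b},X_{a',b'})
=\bigoplus_{t\in\Z/n\Z}\Hom_{Z(\cC)}(X_{\si^ta,\si^tb},X_{a',b'}).
\]
Take $(a',b')=(a,b)$ and $t=n/D$.  The corresponding summand is spanned
by the automorphism $T$ which inserts $\bar J^t\otimes J^t$ between
$\bar a$ and $b$ and then applies the dual of $u_a^{-1}$ and $u_b$.  So
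$1,T,\dots,T^{D-1}$ form a basis of the endomorphism algebra, $T^D$ is a
non-zero scalar, and the algebra is $\CC^D$.  Frobenius reciprocity takes
$T$ to $\Theta_{n/D}$.
\end{proof}

\section{Dual principal graphs --- $SU(n)_k$ case ---}
\label{s-graph}

We first recall the fusion rules.  For $n,k\ge1$, let $\cP_{n,k}$ be the
set of non-increasing integer sequences $\alpha=(\alpha_i)_{i\in\Z}$ with
$\alpha_{i+n}=\alpha_i-k$, viewed as periodic Young diagrams.  Put
$|\alpha|=\alpha_1+\dots+\alpha_n$.  We call $\alpha$ a {\sl lift} of the
field $a$ with $a_i=\alpha_i-\alpha_{i+1}$.  It is determined by $a$ and
$|\alpha|$, and $|\alpha|\equiv\gr(a)$ modulo $n$.  Throughout,
$\alpha,\beta$ denote lifts of $a,b$.

We say that $\beta/\alpha$ is a {\sl vertical strip} if
$\alpha_i\le\beta_i\le\alpha_i+1$ for all $i$, and a {\sl horizontal
strip} if $\alpha_i\le\beta_i\le\alpha_{i-1}$ for all $i$.  Its size is
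$|\beta|-|\alpha|$.  The ring of symmetric functions acts on the free
abelian group on $\cP_{n,k}$, with the elementary function $e_r$ adding a
vertical strip of size $r$ in all possible ways.  Write
$\langle\beta|F|\alpha\rangle_{n,k}$ for the coefficient of $\beta$ in
$F\alpha$.  If $\la$ is a diagram of $c$ and $|\beta|-|\alpha|=|\la|$,
then $\langle\beta|s_\la|\alpha\rangle_{n,k}=N_{ac}^b$.  For $r<n+k$, the
complete function $h_r$ adds a horizontal strip of size $r$ in all
possible ways.  In particular, it acts as zero for $k<r<n+k$.  (See
\cite{GW}, \cite{Po}.)

Index the basis of $\CC^n$ by $\Z/n\Z$.  For $i\in\Z/n\Z$, let $E_i$ and
$F_i$ be the matrix units in the positions $(i,i+1)$ and $(i+1,i)$.  Let
$g$ be the permutation matrix of $i\mapsto i+1$, so that
$gE_ig^{-1}=E_{i+1}$.  For a $GL_n$-module $W$ with weight spaces
$W[\mu]$, we put
\[
\cH(\alpha,\beta;W)=\{v\in W[\beta-\alpha]\mid E_i^{a_i+1}v=0
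\text{ for all }i\in\Z/n\Z\}.
\]
Let $V_\la$ be the irreducible module with highest weight $\la$.  If
$\la$ is a diagram of $c$ and $|\beta|-|\alpha|=|\la|$, then
\begin{equation}\label{walton}
\dim\cH(\alpha,\beta;V_\la)=N_{ac}^b.
\end{equation}
This is Walton's formula, proved by Feingold and Fredenhagen
\cite[Theorem 6.2 and Lemma 3.2]{FF}.  Our aim is an equivariant form of
it.

Let $t$ have order $d$ in $\Z/n\Z$, where $d\mid k$.  A field is fixed by
$\si^t$ exactly when its lifts lie in the subset $\cP'=\cP_{n/d,k/d}$ of
$\cP_{n,k}$.  Let $\alpha,\beta\in\cP'$.  Then $g^t$ acts on
$\cH(\alpha,\beta;W)$.  Let ${\bf r}=(r_1,\dots,r_s)$ with
$0\le r_j\le n$ and $\sum r_j=|\beta|-|\alpha|$.  A {\sl path of type}
$\bf r$ is a sequence $\alpha=\alpha^0,\dots,\alpha^s=\beta$ in
$\cP_{n,k}$ such that $\alpha^j/\alpha^{j-1}$ is a vertical strip of size
$r_j$.  Let $\pi_d({\bf r})$ be the number of these paths which lie in
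$\cP'$.  We write $\wedge^r$ both for the exterior power of $\CC^n$ and
for the corresponding primary field, and put
$\wedge^{\bf r}=\wedge^{r_1}\otimes\dots\otimes\wedge^{r_s}$.

\begin{lemma}\label{cat-trace}
There is a function $\kappa:\cP'\to\CC^\times$ such that
\[
\Tr\bigl(\Theta_t\mid\Hom(a\otimes\wedge^{\bf r},b)\bigr)
=\kappa(\beta)\kappa(\alpha)^{-1}\pi_d({\bf r})
\]
for all $\alpha,\beta,{\bf r}$ as above.
\end{lemma}

\begin{proof}
For a vertical strip $\beta/\alpha$ of size $r$ in $\cP'$, let
$\tau(\alpha,\beta)$ be the scalar by which $\Theta_t$ acts on the line
$\Hom(a\otimes\wedge^r,b)$.  In general $\Hom(a\otimes\wedge^{\bf r},b)$
is a direct sum of lines indexed by the paths, and $\Theta_t$ permutes
the lines by applying $\si^t$ to the intermediate fields.  The fixed
lines are those of the paths in $\cP'$, and $\Theta_t$ acts on them by
$\prod_j\tau(\alpha^{j-1},\alpha^j)$.  So it suffices to find $\kappa$
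with $\tau(\alpha,\beta)=\kappa(\beta)\kappa(\alpha)^{-1}$.

Let $\alpha\le\gamma\le\beta\le\alpha+1$ in $\cP'$.  We claim that
\begin{equation}\label{cocycle}
\tau(\alpha,\beta)=\tau(\alpha,\gamma)\tau(\gamma,\beta).
\end{equation}
Put $r=|\gamma|-|\alpha|$ and $r'=|\beta|-|\gamma|$.  The paths of type
$(1,\dots,1)$ give a basis of
$\Hom(a\otimes(\wedge^1)^{\otimes(r+r')},b)$, and any two of them are
connected by interchanges of consecutive steps.  In Wenzl's orthogonal
form \cite{We}, the $i$-th Hecke generator maps a path to a combination
of itself and the path with steps $i,i+1$ interchanged, and the
coefficient of the latter is non-zero whenever that path exists.
Restriction to $a\otimes\wedge^{r+r'}$ is a map onto a line, and it is a
common eigenfunctional of the Hecke generators.  If it vanished on one
path, it would therefore vanish on all.  So it is non-zero on a path
through $\gamma$.  Hence the line of the path $(\alpha,\gamma,\beta)$ in
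$\Hom(a\otimes\wedge^r\otimes\wedge^{r'},b)$ restricts onto
$\Hom(a\otimes\wedge^{r+r'},b)$.  Naturality of $\Theta_t$ now gives
(\ref{cocycle}).

The set $\cP'$ is a distributive lattice with finite intervals, in which
a covering relation adds one box in each period.  Any two maximal chains
of an interval are connected by interchanges of consecutive steps.  Two
steps which can be interchanged add boxes in different rows, so together
they form a vertical strip.  By (\ref{cocycle}), the product of $\tau$
along a maximal chain depends only on the end points, and it equals
$\tau(\alpha,\beta)$ for a vertical strip.  Since any two elements have a
common lower bound, this product has the form
$\kappa(\beta)\kappa(\alpha)^{-1}$.
\end{proof}

The next proof uses the standard construction of vertex operators, as in
\cite{TK}.

\begin{lemma}\label{cl-trace}
Suppose that at most $k$ of the $r_j$ are different from $0$ and $n$, and
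put $R=|\beta|-|\alpha|$.  Then
\[
\Tr\bigl(g^t\mid\cH(\alpha,\beta;\wedge^{\bf r})\bigr)
=(-1)^{R-R/d}\pi_d({\bf r}).
\]
\end{lemma}

\begin{proof}
Put $W=\wedge^{\bf r}$.  To a path we assign the vector
$v_1\otimes\dots\otimes v_s\in W$, where $v_j\in\wedge^{r_j}$ is the
standard basis vector of weight $\alpha^j-\alpha^{j-1}$.  Let $\cK$ be
the span of these vectors.  The matrix $g^t$ permutes them up to sign,
and its trace on $\cK$ is $(-1)^{R-R/d}\pi_d({\bf r})$.  Every
constituent $V_\la$ of $W$ has $\la_1-\la_n\le k$, so (\ref{walton})
gives $\dim\cH(\alpha,\beta;W)=\dim\cK$.  It thus suffices to show that
each eigenvalue of $g^t$ occurs in $\cH(\alpha,\beta;W)$ at least as
often as in $\cK$.

Let $\hat E_i,\hat F_i$ be the Chevalley generators of the derived affine
algebra $\widehat{\mathfrak{sl}}_n$.  They act on $GL_n$-modules as
$E_i,F_i$.  For a field $x$, let $L(x)$ be the integrable module with
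highest weight vector $v_x$.  By \cite[Corollary 10.4]{Ka}, it is the
quotient of the Verma module by the relations $\hat F_i^{x_i+1}v_x=0$.
In the same way, the restricted dual $L(x)^\vee$ is generated over
$\hat{\mathfrak n}_+$ by a vector $v_x^*$ with defining relations
$\hat E_i^{x_i+1}v_x^*=0$.

Fix a path, and let its $j$-th step go from the field $x$ to the field
$y$.  Since the labels of $x$ and $y$ are non-negative, we have
$E_i^{x_i+1}v_j=0$ and $F_i^{y_i+1}v_j=0$.  So there is an
$\hat{\mathfrak n}_+$-linear map $\xi:L(x)^\vee\to\wedge^{r_j}$ with
$\xi(v_x^*)=v_j$.  It is a highest weight vector of weight $y$ in the
completed tensor product
$L(x)\hat\otimes\wedge^{r_j}=\Hom(L(x)^\vee,\wedge^{r_j})$.  The map
$\hat F_i^{y_i+1}\xi$ is again $\hat{\mathfrak n}_+$-linear, and it sends
$v_x^*$ to $F_i^{y_i+1}v_j=0$, so it is zero.  We obtain an intertwiner
$\Phi_j:L(y)\to L(x)\hat\otimes\wedge^{r_j}$ with $\Phi_jv_y=\xi$.

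Let $\partial$ be the grading of each $L(x)$ in which $v_x$ has degree
$0$ and each $\hat F_i$ has degree $1$.  Consider the formal power series
\[
\Psi=\Phi_1z^\partial\Phi_2z^\partial\cdots z^\partial\Phi_sv_b,\qquad
\psi=\Psi(v_a^*)\in W[\beta-\alpha][[z]].
\]
The constant term of $\psi$ is $v_1\otimes\dots\otimes v_s$.  Put
$E_i(z)=\sum_jz^{j-1}E_i^{(j)}$, where $E_i^{(j)}$ acts on the $j$-th
factor of $W$.  From $\hat E_iv_b=0$ and
$z^\partial\hat E_i=z^{-1}\hat E_iz^\partial$ we get
$(\hat E_i+E_i(z))\Psi=0$, with $\hat E_i$ acting on the factor $L(a)$.
Since $\hat E_i^{a_i+1}v_a^*=0$, it follows that
\begin{equation}\label{system}
E_i(z)^{a_i+1}\psi=0\qquad(i\in\Z/n\Z).
\end{equation}

This linear system is invariant under $g^t$.  Let $W_\chi$ be an
eigenspace of $g^t$ in $W[\beta-\alpha]$.  Projecting to $W_\chi$, we see
that each vector in $\cK\cap W_\chi$ is the constant term of a solution
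of (\ref{system}) in $W_\chi[[z]]$.  So the solutions in $W_\chi((z))$
have dimension at least $\dim(\cK\cap W_\chi)$ over $\CC((z))$.  The
coefficients of the system are polynomials in $z$, so setting $z=1$
cannot raise its rank.  At $z=1$ the space of solutions is
$\cH(\alpha,\beta;W)\cap W_\chi$.
\end{proof}

Let $\varphi_d$ be the endomorphism of the ring of symmetric functions
given by $\varphi_d(h_r)=h_{r/d}$, or equivalently by
$\varphi_d(e_r)=(-1)^{r-r/d}e_{r/d}$, where a term with a fractional
index is zero.  If $\la_1-\la_n\le k$, the dual Jacobi--Trudi identity
expresses $V_\la$ as an integral combination of modules $\wedge^{\bf r}$
as in Lemma \ref{cl-trace}.  Hence, for $\alpha,\beta\in\cP'$, we have
\begin{equation}\label{trace}
\Tr\bigl(g^t\mid\cH(\alpha,\beta;V_\la)\bigr)
=\langle\beta|\varphi_d(s_\la)|\alpha\rangle_{n/d,k/d}.
\end{equation}
By Littlewood's formula \cite[Section I.5]{Mac}, $\varphi_d(s_\la)$ is
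zero unless $\la$ has empty $d$-core, and is then, up to sign, the
product of the Schur functions of the $d$-quotient of $\la$.  So
(\ref{trace}) is a signed fusion multiplicity of $SU(n/d)_{k/d}$.

For $c\in\cM$ with a diagram $\la$ of $rn$ boxes, we put
$V_c=V_\la\otimes\det^{-r}$.  This is a $PGL_n$-module which depends only
on $c$.

\begin{theorem}\label{edges}
Suppose that $\gr(a)=\gr(b)$ and that the stabilizer of $(a,b)$ has order
$D$.  Choose lifts with $|\alpha|=|\beta|$.  The summands of $X_{a,b}$
can be labeled $(a,b)_j$, $j\in\Z/D\Z$, so that for every $c\in\cM$ the
number of edges between $(a,b)_j$ and $c$ is the multiplicity of the
eigenvalue $e^{2\pi ij/D}$ of $g^{n/D}$ on $\cH(\alpha,\beta;V_c)$.  If
$c$ has a diagram $\la$ of $rn$ boxes, this number is
\[
\frac1D\sum_{d\mid D}R_d(j)\,(-1)^{rn-rn/d}\,
\langle\beta+r|\varphi_d(s_\la)|\alpha\rangle_{n/d,k/d},
\]
where $R_d(j)$ is the sum of the $j$-th powers of the primitive $d$-th
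roots of unity.
\end{theorem}

\begin{proof}
Put $\Theta=\Theta_{n/D}$.  By adding columns of length $n$, represent
all $c\in\cM$ by diagrams with the same number of boxes.  The dual
Jacobi--Trudi identity also holds in the fusion ring, so Lemmas
\ref{cat-trace} and \ref{cl-trace} give non-zero constants $\kappa_i$,
independent of $c$, with
\begin{equation}\label{compare}
\Tr\bigl(\Theta^i\mid\Hom(a\otimes c,b)\bigr)
=\kappa_i\Tr\bigl(g^{in/D}\mid\cH(\alpha,\beta;V_c)\bigr).
\end{equation}

Put $\mu=\beta-\alpha$.  For $i<i'<i+n$ we have
$\mu_i-\mu_{i'}\le\beta_i-\beta_{i'}\le k$.  So $\mu$ is an extremal
weight of $V_c$ for some $c\in\cM$.  The line $V_c[\mu]$ is killed by
$E_i^{q+1}$ with $q=\max(0,a_i-b_i)\le a_i$.  By (\ref{walton}), both
spaces in (\ref{compare}) are lines for this $c$.  Multiply $T$, and
hence $\Theta$, by a scalar so that $\Theta$ and $g^{n/D}$ act on these
lines by the same number.  Then $T^D=1$ and all $\kappa_i$ are $1$.  So
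for every $c$ the two operators generate equivalent representations of
$\Z/D\Z$.  Let $(a,b)_j$ be the summand on which $T=e^{2\pi ij/D}$.  The
first assertion follows from Proposition \ref{vertices}.  The second
follows from (\ref{trace}), because $\det g^t=(-1)^{n-n/d}$ when $t$ has
order $d$.
\end{proof}

We also need an equivariant form of level-rank duality.  We write
$\la^\top$ for the transposed diagram, and we define
$\alpha^\top\in\cP_{k,n}$ by $\alpha^\top_j=\max\{i\mid\alpha_i\ge j\}$.

\begin{lemma}\label{level-rank}
Let $D$ divide $n$ and $k$, let $\alpha,\beta\in\cP_{n/D,k/D}$, and let
$\la$ be a diagram with $|\beta|-|\alpha|$ boxes, at most $n$ rows and at
most $k$ columns.  Up to a common sign, $g^{n/D}\in GL_n$ has the same
eigenvalues on $\cH(\alpha,\beta;V_\la)$ as $g^{k/D}\in GL_k$ has on
$\cH(\alpha^\top,\beta^\top;V_{\la^\top})$.
\end{lemma}

\begin{proof}
For $d\mid D$, we have the determinants of size $n$
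\[
\varphi_d(s_\la)=\det\bigl(h_{(\la_i-i+j)/d}\bigr),\qquad
\varphi_d(s_{\la^\top})
=(-1)^{|\la|-|\la|/d}\det\bigl(e_{(\la_i-i+j)/d}\bigr).
\]
All the indices are less than $(n+k)/d$, and transposition interchanges
horizontal and vertical strips.  By (\ref{trace}), the traces of an
element of order $d$ of $\Z/D\Z$ on the two spaces differ by the factor
$(-1)^{|\la|-|\la|/d}$.  This factor is the sign of the element acting on
a free $\Z/D\Z$-set with $|\la|$ points, so it is a character of
$\Z/D\Z$.
\end{proof}

\section{The fixed point and zero-sum sequences}
\label{s-zero}

From now on $k=nm$ and $f=m\sum_i\La_i$.  We have $\bar f=f$, and
$\phi_i=-mi$ is a lift of $f$.  We let $m$ vary, and a {\sl field} will
mean a primary field of grade $0$ whose level is a multiple of $n$.
Listing each node $i$ exactly $c_i$ times, we may view a field $c$ as a
sequence of length $nm$ in $\Z/n\Z$ with sum zero.  A sum of fields is a
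field.  We call a field of level $n$ a {\sl block}.  Two fields are
{\sl equivalent} if they are related by the dihedral group generated by
$\si$ and $c\mapsto\bar c$.

For a field $c$ of level $nm$, put
\begin{align*}
\cH_c&=\{v\in V_c[0]\mid E_i^{m+1}v=0\text{ for all }i\in\Z/n\Z\},\\
\Sigma(c)&=\{j\in\Z/n\Z\mid\zeta^j\text{ is an eigenvalue of $g$ on }
\cH_c\}.
\end{align*}
Then $\dim\cH_c=N_{fc}^f=N_{ff}^c$.  By Theorem \ref{edges}, $(f,f)_j$ is
joined to $c$ if and only if $j\in\Sigma(c)$.  We say that $c$ is
{\sl full} if $\Sigma(c)=\Z/n\Z$.  Put $\delta=n(n-1)/2\in\Z/n\Z$, so that
$\det g=\zeta^\delta$ and $2\delta=0$.

We use the usual model of $V_\la$ in the polynomial ring in variables
$z_{x,l}$, where $x\in\Z/n\Z$ and $1\le l\le n$.  The group $GL_n$ acts
on the index $x$.  Thus $g$ is the substitution
$z_{x,l}\mapsto z_{x+1,l}$, and the $E_i$ are derivations.  For
$I\subset\Z/n\Z$, let $p_I$ be the minor of $(z_{x,l})$ on the rows $I$
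and the first $|I|$ columns.  Then $V_\la$ is spanned by the products
$p_{I_1}\cdots p_{I_s}$ for which $|I_1|,\dots,|I_s|$ are the column
lengths of $\la$.  In particular $V_\la V_\mu\subset V_{\la+\mu}$.  If
$c$ has a diagram $\la$ of $rn$ boxes, we regard $\cH_c$ as a space of
polynomials in $V_\la[(r^n)]$.  This changes the action of $g$ by the
sign $\zeta^{r\delta}$, which does not affect fullness.

For a polynomial $v\ne0$, let $\ep_i(v)$ be the largest $q$ with
$E_i^qv\ne0$.  We have $\ep_i(vw)=\ep_i(v)+\ep_i(w)$ and
$\ep_{i+1}(gv)=\ep_i(v)$.  Also $\ep_i(p_I)=1$ if $i\notin I$ and
$i+1\in I$, and $\ep_i(p_I)=0$ otherwise.

\begin{lemma}\label{basic}
We have $\Sigma(c)+\Sigma(c')\subset\Sigma(c+c')$.  The set $\Sigma(c)$
is invariant under multiplication by the units of $\Z/n\Z$.  If $c$ has
level $nm$, then
\begin{equation}\label{symm}
\Sigma(\bar c)=\Sigma(c),\qquad\Sigma(\si c)=\Sigma(c)+m\delta.
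\end{equation}
\end{lemma}

\begin{proof}
The product of eigenvectors in $\cH_c$ and $\cH_{c'}$ is an eigenvector
in $\cH_{c+c'}$.  The second assertion holds because $\cH_c$ and $g$ are
defined over the rationals.  The inverse transpose, followed by
conjugation by the permutation $i\mapsto-i$, is an automorphism of
$PGL_n$.  It interchanges $V_c$ and $V_{\bar c}$, permutes the $E_i$ up to
sign, and inverts $g$.  So $\Sigma(\bar c)=-\Sigma(c)=\Sigma(c)$.

Let $\la$ be the diagram of $c$ with $\la_n=0$, and let $|\la|=rn$.  Then
$\la^+=(k,\la_1,\dots,\la_{n-1})$ is a diagram of $\si c$.  The first row
of its Jacobi--Trudi determinant is $h_k,\dots,h_{k+n-1}$, and the
cofactor of $h_k$ is $s_\la$.  After we apply $\varphi_d$, all entries of
this row but the first act as zero on $\cP_{n/d,k/d}$, and
$h_{k/d}\phi=\phi+m$.  By (\ref{trace}), $g$ has the same eigenvalues on
$\cH(\phi,\phi+r+m;V_{\la^+})$ and on $\cH(\phi,\phi+r;V_\la)$.  The
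twist by $\det^{-m}$ accounts for the term $m\delta$.
\end{proof}

Call a block {\sl small} if it is equivalent to one which has a diagram
with exactly $n$ boxes.

\begin{lemma}\label{small}
The small blocks which are not full are the following ones and their
images under powers of $\si$.
\[
\begin{array}{lll}
A=n\La_0, & & \Sigma(A)=\{0\},\\
B=\La_{-1}+(n-2)\La_0+\La_1, & n\ge3, &
\Sigma(B)=(\Z/n\Z)\setminus\{0\},\\
C=2\La_0+2\La_2, & n=4, & \Sigma(C)=\{0,2\},\\
C'=3\La_0+3\La_2, & n=6, & \Sigma(C')=\{0,2,3,4\},\\
C''=4\La_0+2\La_3, & n=6, & \Sigma(C'')=\{0,1,3,5\}.
\end{array}
\]
\end{lemma}

\begin{proof}
If $|\la|=n$, then $V_\la[(1^n)]$ is the Specht module of shape $\la$,
and it is killed by every $E_i^2$.  The main theorem of \cite{Sw} says
that $\zeta^j$ is an eigenvalue of an $n$-cycle on this module, with
exactly the following exceptions: $(n)$ with $j\ne0$; $(1^n)$ with
$j\ne\delta$; $(n-1,1)$ with $j=0$; $(2,1^{n-2})$ with $j=\delta$;
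$(2,2)$ with $j=1,3$; $(3,3)$ with $j=2,4$; and $(2,2,2)$ with $j=1,5$.
We shift by $\delta$ and use (\ref{symm}).  The conjugate of each block
in the table is one of its rotations.
\end{proof}

We put $A_i=\si^iA$, $B_i=\si^iB$ and $C_i=\si^iC$.  We use the following
three results on $\Z/n\Z$.
\begin{enumerate}
\item[(Z1)] Every sequence of length $2n-1$ has a subsequence of length
$n$ with sum zero \cite{EGZ}.  Hence every field is a sum of blocks.
\item[(Z2)] A sequence of length $n$ with sum zero can be indexed as
$(b_x)_{x\in\Z/n\Z}$ in such a way that $x\mapsto x+b_x$ is a permutation
\cite{Ha}.
\item[(Z3)] Suppose that $y_1,\dots,y_n$ do not lie in one coset of a
proper subgroup.  Then the sums $\sum_lw_ly_l$, where $(w_l)$ runs over
the permutations of $(0,\dots,n-1)$, cover $\Z/n\Z$, unless $n\ge3$ and
the sequence is $(y+b,y-b,y,\dots,y)$ up to order, with $b$ a unit
\cite[Theorem 1.1]{GPP}.
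\end{enumerate}

\begin{lemma}\label{hall}
The set $\Sigma(c)$ is non-empty for every field $c$.  A block whose
labels have greatest common divisor $1$ is full or small.
\end{lemma}

\begin{proof}
Let $c$ be a block, and let $\la$ be its diagram with $\la_n=0$ and
$|\la|=rn$.  Index the nodes of $c$, with multiplicities, as in (Z2),
with $0\le b_x<n$.  The non-zero $b_x$ are the column lengths of $\la$.
Put
\[
v=\prod_{x\in\Z/n\Z}p_{\{x+1,\dots,x+b_x\}}\in V_\la .
\]
Then $\ep_i(v)\le1$ for all $i$.  Since $x\mapsto x+b_x$ permutes the set
$\{x\mid b_x\ne0\}$, the number of these intervals beginning at $i+1$
equals the number ending at $i$.  So $v$ has constant weight, and
$v\in\cH_c$.

For a permutation $(w_l)$ of $(0,\dots,n-1)$, let $\omega$ be the
evaluation at $z_{x,l}=\zeta^{xw_l}$.  Each factor of $v$ becomes a
non-zero multiple of a Vandermonde determinant in distinct numbers, so
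$\omega(v)\ne0$.  The elements of $V_\la$ are homogeneous of degree
$\la_l$ in the $l$-th column, so
$\omega\circ g=\zeta^{\sum_lw_l\la_l}\omega$ on $V_\la$.  Therefore
\begin{equation}\label{sums}
\sum_lw_l\la_l+r\delta\in\Sigma(c).
\end{equation}
With (Z1) and Lemma \ref{basic}, this gives the first assertion.

Suppose that the labels of $c$ have greatest common divisor $1$ and that
$c$ is not full.  The $\la_l$ do not lie in one coset of a proper
subgroup.  By (\ref{sums}) and (Z3), they are $y+b,y-b,y,\dots,y$ modulo
$n$, in some order, with $0<b<n/2$.  The labels of $c$ are, in cyclic
order, the distances between consecutive points $\la_l$ on the circle of
length $n$.  So $c$ is equivalent to $b\La_0+(n-2b)\La_1+b\La_2$, which
has the diagram $(n-b,b)$.  Thus $c$ is small.
\end{proof}

When the labels have a common factor, the sums in (\ref{sums}) lie in one
coset of a proper subgroup.  In this case we pass to a smaller rank.

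\begin{lemma}\label{descent}
Let $c$ be a block whose labels are divisible by a prime $p$, and suppose
that $n'=n/p\ge2$.  Let $p\nu$ be the diagram of $c$ with $\nu_n=0$, and
let $\tilde c$ be the field of $SU(n')_n$ with diagram $\nu^\top$.  If
$\tilde c$ is full, then $c$ is full.
\end{lemma}

\begin{proof}
The diagram $\nu$ has at most $n'$ columns, and $|\nu|=rn'$ for some $r$.
Define $\alpha,\beta\in\cP_{p,1}\subset\cP_{n,n'}$ by
$\alpha_j=\lfloor-j/p\rfloor$ and $\beta_j=\lfloor(r-j)/p\rfloor$, and
put $U=\cH(\alpha,\beta;V_\nu)$.  We have $\alpha^\top_i=-pi$ and
$\beta^\top=\alpha^\top+r$, and these are lifts of the fixed point of
$SU(n')_n$.  By Lemma \ref{level-rank}, $g^p$ has $n'$ distinct
eigenvalues on $U$.  So every $n'$-th root of unity occurs.

A non-zero $u\in U$ has $\ep_i(u)\le1$ for $p\mid i$, and $\ep_i(u)=0$
for the other $i$.  Its weight $\beta-\alpha$ has period $p$ and sum $r$
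over a period.  Hence
\[
u_0\cdot gu_1\cdots g^{p-1}u_{p-1}\in\cH_c\qquad
\text{for all }u_0,\dots,u_{p-1}\in U.
\]
Take eigenvectors $u,u'\in U$ of $g^p$ with eigenvalues $\xi\ne\eta$.
Put $S=u\cdot gu\cdots g^{p-1}u$ and $q=u'/u$.  Then $S$ and $Sq$ lie in
$\cH_c$, and
\[
gS=\xi S,\qquad g^p(Sq)=\xi^{p-1}\eta\,Sq .
\]

We claim that $q,gq,\dots,g^{p-1}q$ are linearly independent.  The
rational function $g^jq$ is killed by the derivations $E_i$ with
$i\not\equiv j$ modulo $p$.  If it were a combination of the others, it
would be killed by all the $E_i$, and these generate $\mathfrak{sl}_n$.
Being homogeneous of degree $0$, it would be $GL_n$-invariant, and hence
constant.  This contradicts $\xi\ne\eta$.  So the vectors $g^j(Sq)$,
$0\le j<p$, are independent, and every $p$-th root of $\xi^{p-1}\eta$ is
an eigenvalue of $g$.

Let $\chi^n=1$.  If $\chi^{n'}=1$, we take $\xi=\chi$ and use $S$.
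Otherwise there is an $n'$-th root of unity $\xi$ with $\xi^p\ne\chi^p$.
Indeed, if there were none, we would have $\chi^p=1$ and $n'\mid p$, so
that $n'=p$ and $\chi^{n'}=1$.  Now $\eta=\chi^p\xi^{1-p}$ is an $n'$-th
root of unity different from $\xi$, and $\chi$ is a $p$-th root of
$\xi^{p-1}\eta$.
\end{proof}

Two more cases need a direct construction.

\begin{lemma}\label{eight}
For $n=8$, the block $c=4\La_0+4\La_4$ is full.
\end{lemma}

\begin{proof}
Here $\la=(4^4)$ and $r\delta=0$.  By (\ref{sums}), $\Sigma(c)$ contains
$0$ and $4$.  Let $q_I$ be the product of $p_I$ and the minor of the
complement of $I$, and put
\[
v=q_{\{0,1,2,3\}}\,q_{\{1,2,3,4\}},\qquad
v'=q_{\{0,1,2,3\}}\,q_{\{1,3,4,5\}} .
\]
The functions $i\mapsto\ep_i(v)$ and $i\mapsto\ep_i(v')$ are the
indicator functions of $\{0,3,4,7\}$ and $\{0,1,2,3,5,7\}$.  So both
vectors lie in $\cH_c$, $v$ is not an eigenvector of $g^2$, and $v'$ is
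not an eigenvector of $g^4$.  Since $g^4v=v$, the operator $g^2$ has the
eigenvalue $-1$.  Since $g^8=1$, so does $g^4$.  Invariance under units
gives $2,6\in\Sigma(c)$ and $1,3,5,7\in\Sigma(c)$.
\end{proof}

\begin{lemma}\label{two-corners}
For $n\ge5$ and $2\le b\le n-2$, the field $c=A_0+A_b$ is full.
\end{lemma}

\begin{proof}
Here $m=2$ and $\la=(n^b)$.  Put $I_x=\{x,\dots,x+b-1\}$.  Exchanging
$1\in I_0$ with $b\in I_2$ gives the sets $K=\{0\}\cup\{2,\dots,b\}$ and
$K'=\{1,\dots,b-1\}\cup\{b+1\}$.  The polynomial
\[
v=p_Kp_{K'}\prod_{x\ne0,2}p_{I_x}
\]
has weight $(b^n)$.  We have $\ep_i(p_Kp_{K'})=1$ at the four distinct
nodes $-1,0,1,b$, and $\ep_i(p_Kp_{K'})=0$ elsewhere.  So
$\ep_i(v)\le2$, and $v\in\cH_c$.

Take two distinct hyperplanes $\Pi_0,\Pi_2\subset\CC^b$.  Choose the rows
of an $n\times b$ matrix $z$ generically, subject to the conditions that
the rows in $I_0$ lie in $\Pi_0$ and those in $I_2$ lie in $\Pi_2$.  Then
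$p_{I_0}(z)=p_{I_2}(z)=0$.  In any other set of $b$ rows, at most $b-2$
are confined to $\Pi_0\cap\Pi_2$, and at most $b-1$ are confined to each
hyperplane.  Such rows are generically independent, so $v(z)\ne0$.

For $j\ne0$ we have $\{j,j+2\}\ne\{0,2\}$, because $n\ge5$.  So $g^jv$ is
divisible by $p_{I_0}$ or $p_{I_2}$, and it vanishes at $z$.  Therefore
$\sum_j\chi^{-j}g^jv\ne0$ for every $n$-th root of unity $\chi$.
\end{proof}

\section{Edges at the orbifold vertices --- $SU(n)_{nm}$ case ---}
\label{s-main}

\begin{definition}\label{exc}
A field of level $k=nm$ is {\sl exceptional} if it is equivalent to a
field $c$ in the following table.
\[
\begin{array}{clll}
 & c & \text{range} & \Sigma(c)\\ \hline
\text{(i)} & (k-rn)\La_0+rn\La_1 & 0\le r\le m & \{r\delta\}\\
\text{(ii)} & (k-rn+1)\La_0+(rn-2)\La_1+\La_2 & n\ge3,\ 1\le r\le m &
\{j\ne r\delta\}\\
\text{(iii)} & (k-2r)\La_0+2r\La_2 & n=4,\ 0<r<2m & \{0,2\}\\
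\text{(iv)} & (k-3)\La_0+3\La_2 & n=6 & \{0,2,3,4\}\\
\text{(v)} & (k-2)\La_0+2\La_3 & n=6 & \{0,1,3,5\}
\end{array}
\]
\end{definition}

The diagrams in the five rows are $(rn)$, $(rn-1,1)$, $(2r,2r)$, $(3,3)$
and $(2,2,2)$.  The exceptional blocks are precisely those of Lemma
\ref{small}.

\begin{lemma}\label{table}
The sets $\Sigma(c)$ are as stated in the table.  Except in case {\rm
(iii)}, we have $N_{ff}^c<n$.
\end{lemma}

\begin{proof}
In (i) we have $c=(m-r)A_0+rA_1$, and in (ii) we have
$c=(m-r)A_0+(r-1)A_1+B_1$.  By Lemmas \ref{basic} and \ref{small},
$\Sigma(c)$ contains the stated set.  Counting tableaux, we get
$\dim V_c[0]=1$ and $n-1$ respectively, so equality holds.

In (iii), $c$ is the sum of $C$ and a field, possibly of level $0$, so
$\Sigma(c)$ has at least two elements.  In a product of $2\times2$ minors
of weight $(r^4)$, complementary minors occur equally often.  So $V_c[0]$
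is spanned by products of elements of $V_C[0]=\cH_C$, and $g^2=1$ on it.

In (iv) and (v) the diagram has $n$ boxes.  So $\cH_c=V_c[0]$ does not
depend on $m$, and it has dimension $5$.
\end{proof}

\begin{lemma}\label{reduction}
Fix $n$.  If every block which is not exceptional is full, then the same
is true of every field.
\end{lemma}

\begin{proof}
Let $c$ be a field which is not full, and consider its decompositions
into blocks.  By Lemmas \ref{basic} and \ref{hall}, no partial sum of a
decomposition is full.  In particular, all the blocks are exceptional.
Call a block {\sl mixed} if it is not one of the $A_i$.  If the sizes of
two subsets of $\Z/n\Z$ add up to more than $n$, their sum is $\Z/n\Z$.
So by Lemma \ref{small}, no decomposition contains two mixed blocks,
unless $n=4$ and both are among the $C_i$.

Suppose that $n=4$ and that some decomposition contains a $C_i$, say
$C_0$.  Since $C_0+C_1=B_0+B_2$ and $C_0+A_{\pm1}=2B_{\pm1}$, all its
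blocks are among $C_0,A_0,A_2$.  Then $c$ is of type (iii).  We exclude
this case from now on, so that every decomposition has at most one mixed
block.

Fix a decomposition, and let $Q$ be the set of nodes $b$ for which $A_b$
occurs in it.  Then $Q$ is contained in a pair of adjacent nodes.  This
follows from Lemma \ref{two-corners} for $n\ge5$, from $A_0+A_2=2C_0$ for
$n=4$, and from $A_0+A_1+A_2=3B_0$ for $n=3$.  It is trivial for $n=2$.
If there is no mixed block, $c$ is therefore of type (i).

Otherwise let $Y$ be the mixed block.  After a rotation, $Y$ is $B$, $C'$
or $C''$.  If $b\in Q$, there is no mixed block $Y'\ne Y$ with
$Y'\le Y+A_b$ label by label.  Indeed, the block $Y+A_b-Y'$ would have to
be one of the $A_i$.  The labels of $Y$ and $Y'$ would then be congruent
modulo $n$, and hence equal, since they are less than $n$.  We now
exclude nodes $b$ from $Q$ by exhibiting such a $Y'$.

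Let $Y=B$ and $b\ne0,\pm1$.  If $b$ is a unit, choose $2\le s\le n-2$
with $sb\equiv-1$, and take $Y'=s\La_b+\La_1+(n-1-s)\La_0$.  If not, let
$s$ be the order of $b$, and take $Y'=s\La_b+(n-s)\La_0$.  So
$Q\subset\{0,\pm1\}$.  After a conjugation, or a rotation when $n=3$, we
have $Q\subset\{-1,0\}$.  Then $\si c$ is in row (ii).

Let $Y=C'$.  For $b=1,3,4,5$, take $Y'$ to be $B_1$, $2\La_0+4\La_3$,
$3\La_0+3\La_4$, $2\La_2+4\La_5$ respectively.  So $Q$ is contained in
$\{0\}$ or in $\{2\}$.  Up to the reflection $i\mapsto2-i$, the field $c$
is in row (iv).

Let $Y=C''$.  For $b=\pm1,\pm2,3$, take $Y'$ to be $2\La_0+3\La_b+\La_3$,
$3\La_0+3\La_b$, $2\La_0+4\La_3$ respectively.  So $Q\subset\{0\}$, and
$c$ is in row (v).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $N\subset M$ be the Hecke algebra subfactor for $SU(n)_{nm}$, where
$n\ge2$, $m\ge1$ and $(n,m)\ne(2,1)$.  Let $(f,f)_j$, $j\in\Z/n\Z$, be
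the $n$ irreducible summands, all of the same dimension, of the
$M_\infty$-$M_\infty$ bimodule $X_{f,f}$.  In the dual principal graph of
the asymptotic inclusion, an odd vertex $c$ which is not exceptional is
joined to every $(f,f)_j$.  An exceptional odd vertex $c$ is joined to
$(f,f)_j$ exactly when $j$ lies in the set $\Sigma(c)$ given by
Definition \ref{exc} and {\rm(\ref{symm})}.
\end{theorem}

\begin{proof}
In view of Proposition \ref{vertices}, Theorem \ref{edges} and Lemma
\ref{table}, we have to show that a field which is not exceptional is
full.  We prove this for all $m\ge1$ by induction on $n$.  For $n=2$
every field is of type (i).  By Lemmas \ref{reduction} and \ref{small},
it is enough to show that a block $c$ which is not small is full.

Let $u_1,\dots,u_s$ be the non-zero labels of $c$ in cyclic order, and
let $v_i$ be the gap from the node of $u_i$ to the next one.  The cyclic
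sequence $(u_1,v_1,\dots,u_s,v_s)$, up to reversal, determines the
equivalence class of $c$.  It lists the lengths of the horizontal and
vertical segments in one period of the boundary of a lift of $c$.  So
transposing the diagram interchanges the labels and the gaps, and it
induces an involution on the equivalence classes of blocks.  This
involution preserves smallness.  It also preserves fullness, by Lemma
\ref{level-rank} with $k=D=n$, since $(\phi+r)^\top=\phi+r$ for $m=1$.

If the $u_i$ or the $v_i$ have greatest common divisor $1$, then $c$ is
full by Lemma \ref{hall}, applied to $c$ or to its transpose.  So we
assume that both greatest common divisors exceed $1$.  We have $s\ge2$,
because the $A_i$ are small.

Suppose that $s\ge3$, and let $p$ be a prime dividing all the $u_i$.  The
field $\tilde c$ of Lemma \ref{descent} has rank $n'=n/p\ge3$, and its
non-zero labels are the $v_i$.  There are at least three of them, and
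none is $1$.  So $\tilde c$ is not exceptional.  It is full by induction,
and hence $c$ is full.

Suppose that $s=2$.  Up to equivalence, $c=(n-l)\La_0+l\La_b$ with
$2\le l,b\le n/2$, and its diagram is the rectangle $(l^b)$.  Since $n$
divides $lb$ and $c$ is not small, we have $lb\ge2n$.  The numbers $l$
and $b$ are not both prime, for then the divisor $n$ of $lb$, which
exceeds both, would equal $lb$.  After a transposition, we may assume
that $l$ is not prime.  Let $p$ be the least prime factor of $\gcd(l,n)$.
Then
\[
\tilde c=(n-b)\La_0+b\La_{l/p},\qquad 2\le l/p\le n'/2,\qquad b\le n-b .
\]
This field is not of type (i) or (ii).  If it were of type (iv) or (v),
we would have $n'=6$ and $bl/p=6$, contrary to $lb\ge2n$.  If it is of
type (iii), then $n=4p$ and $l=2p$.  The choice of $p$ gives $p=2$, and
$lb\ge2n$ gives $b=4$, so $c$ is full by Lemma \ref{eight}.  In all other
cases $\tilde c$ is full by induction, and $c$ is full by Lemma
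\ref{descent}.
\end{proof}

\begin{corollary}\label{criterion}
If $n\ne4$, an odd vertex $c$ is joined to all the $n$ vertices $(f,f)_j$
if and only if $N_{ff}^c\ge n$.  For $n=4$, no lower bound on $N_{ff}^c$
independent of $m$ is sufficient.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Lemma
\ref{table}.  In row (iii) with $r\le m$, we have $\cH_c=V_c[0]$, which
has dimension $r+1$.
\end{proof}

Letting the level grow, we get the following extension of the theorem of
\cite{Sw}.

\begin{corollary}
Let $n\ge3$ and let $V$ be an irreducible representation of $PGL_n(\CC)$.
An $n$-cycle has every $n$-th root of unity as an eigenvalue on the zero
weight space of $V$ if and only if neither $V$ nor its dual has one of
the following diagrams: $(rn)$ or $(rn+2,1^{n-2})$ with $r\ge0$;
$(rn-1,1)$ with $r\ge1$; $(2r,2r)$ with $n=4$; $(3,3)$ or $(2,2,2)$ with
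$n=6$.
\end{corollary}

\begin{proof}
Write $V=V_c$ at a large level $nm$.  Then $\cH_c=V[0]$, and $c_0$ is the
only large label of $c$.  We read off the exceptional fields with this
property from Definition \ref{exc}.  In row (ii) the large label may be
the first or the second one, and this gives the two families $(rn-1,1)$
and $(rn+2,1^{n-2})$.
\end{proof}

We give some examples.  For $SU(2)_{2m}$, every field is of type (i), and
the diagram $(2r)$ is joined only to $(f,f)_r$.  For $SU(3)_6$, six
fields are of type (i) and are joined only to $(f,f)_0$.  The fields
$(2,1)$, $(5,1)$, $(5,4)$ are of type (ii) and are joined to the other
two summands, and $(4,2)$ is joined to all three.  These graphs agree
with the ones found in \cite{EK}.

For $SU(4)_4$, the ten odd vertices are the $A_i$, the $B_i$ and
$C_0,C_1$, with dimensions $1$, $3+2\sqrt2$ and $2+2\sqrt2$.  All edges
at the four summands are simple.  The neighbours of $(f,f)_0$ are
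$A_0,A_2,B_1,B_3,C_0,C_1$, those of $(f,f)_2$ are
$A_1,A_3,B_0,B_2,C_0,C_1$, and those of $(f,f)_{\pm1}$ are the four
$B_i$.  In each case the dimensions add up to $12+8\sqrt2$, in agreement
with Proposition \ref{vertices}.

\begin{remark}
If $n$ is prime, $X_{f,f}$ is the only reducible $X_{a,b}$, so Theorem
\ref{main} covers all the vertices which come from a splitting.  If $n$
is composite, there can be other pairs $(a,b)$ with a non-trivial
stabilizer.  Theorem \ref{edges} gives their edge multiplicities, and
Theorem \ref{main} gives a sufficient condition for non-vanishing.
Namely, suppose that $N_{ac}^b\ne0$ at level $k$, where $c\in\cM$, and
that $c'$ is a field of level $nm$ which is not exceptional.  Multiplying
eigenvectors as in Lemma \ref{basic}, we see that $c+c'$ is joined to
every summand of $X_{a+f,b+f}$ at level $k+nm$.  We do not have a
complete list of the missing edges for these pairs.
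\end{remark}

\end{document}
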